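\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\diam}{diam}

\title[Non-dense orbits of Anosov diffeomorphisms]
{A short proof that non-dense orbits of certain Anosov diffeomorphisms form a winning set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Non-dense orbits; Schmidt games; Anosov diffeomorphism; Expanding endomorphism}

\begin{document}

\begin{abstract}
In this paper, we give a short and self-contained proof of a theorem of W.~Wu: if an Anosov diffeomorphism is conformal on unstable manifolds, then the points whose forward orbits stay away from a given point form a winning set for Schmidt games. The proof consists of Taylor's formula along one orbit and a choice between two balls at each turn. It needs only $C^{1+\theta}$ regularity and gives every winning parameter $\alpha<1/2$, so the theorem extends to countable families of diffeomorphisms.
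\end{abstract}

\maketitle

\section{Introduction}
Let $f$ be a differentiable self-map of a closed Riemannian manifold $M$. For $y\in M$, we are interested in the size of
\[
E(f,y):=\Big\{z\in M:\ \inf_{n\geq 0}d(f^n(z),y)>0\Big\},
\]
a set all of whose points have non-dense forward orbits. This set is null for every ergodic invariant measure of full support. Nevertheless, Urba\'nski \cite{U} showed that non-dense orbits fill a set of full Hausdorff dimension for $C^2$ expanding maps and transitive $C^2$ Anosov diffeomorphisms.

A stronger notion of largeness comes from the games of Schmidt \cite{S}, whose winning sets have full dimension and can be intersected with one another. For toral endomorphisms, the winning property of non-dense orbits is due to Dani \cite{D} and to Broderick, Fishman and Kleinbock \cite{BFK}. Outside the algebraic setting, Tseng treated expanding circle maps \cite{T1} and a special class of Anosov diffeomorphisms of $\mathbb T^2$ \cite{T2}. Wu played the game first on a single unstable manifold \cite{Wu1} and then on all of $M$ \cite{Wu}. The purpose of this paper is to simplify the proof of the main theorem of \cite{Wu}.

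\subsection{Anosov diffeomorphisms conformal on unstable manifolds}
An Anosov diffeomorphism $f$, with splitting $TM=E^s\oplus E^u$, is \emph{conformal on unstable manifolds} if each $D_xf|_{E^u_x}$ multiplies the lengths of all vectors by one and the same factor. Throughout, $0<\theta\leq1$, and $C^{1+\theta}$ means that the derivative is $\theta$-H\"older. In particular $C^2$ maps are included.

\begin{theorem}\label{main1}
If a $C^{1+\theta}$ Anosov diffeomorphism $f$ of $M$ is conformal on unstable manifolds, then $E(f,y)$ is $\alpha$-winning on $M$ for all $y\in M$ and all $0<\alpha<1/2$.
\end{theorem}

This contains \cite[Theorem 1.1]{Wu}, where $f$ is $C^2$ and $\alpha$ depends on $f$. Because of that dependence, the case of countably many diffeomorphisms was left open at the end of Section 3 of \cite{Wu}. It now follows at once (Corollary \ref{countable}).

The proof in \cite{Wu}, the only earlier one we know, works in boxes built from the stable and unstable foliations. It counts the components of preimages of a neighborhood of $y$ that meet such a box, and projects them to an unstable leaf by the stable holonomy, which has to be Lipschitz. A volume argument then lets Alice avoid a fixed proportion of the components at each turn, so that she clears them in a long block of turns.

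We use no foliations, holonomies, measures or counting. For each of Bob's balls, Alice looks at the first iterate $f^k$ which stretches it to a prescribed small size. Up to that time $f^k$ is almost linear on the ball. These times have gaps at most $N$, where $N$ does not depend on the prescribed size. So it is enough that, at these times only, the orbit avoids the \emph{finite} set $\{y,f^{-1}(y),\dots,f^{-(N-1)}(y)\}$. A small set can come close to only one point of this finite set, and Alice avoids that point in a single move.

These ideas have precedents. Replacing the target by a piece of its orbit, and choosing one of two separated subsets to avoid it, is the strategy of Kleinbock and Weiss for homogeneous flows \cite[Section 6]{KW}. For interval maps, Hu, Li and Yu \cite{HLY} use the spacing of a finite piece of the orbit of $y$ to merge the obstacles from $N$ consecutive times into one (see the account in \cite[Section 1.3]{HLWY}). Matching the scale of the game with the norm of an iterate, and moving in the most expanded direction, is the approach of \cite{BFK} for linear maps. The summation in Lemma \ref{linear} is the usual variation of constants. Our contribution is the observation that conformality on $E^u$ makes this summation work on whole balls of $M$, stable directions included, so that the one-move strategy applies directly.

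\subsection{Expanding endomorphisms}
A few more lines recover \cite[Theorem 1.2]{Wu} as well.

\begin{theorem}\label{main2}
If a $C^{1+\theta}$ expanding endomorphism $f$ of $M$ is conformal, then $E(f,y)$ is absolute winning for all $y\in M$.
\end{theorem}

The proof in \cite{Wu}, like its recent adaptation to rational maps by Ji \cite{J}, counts preimages and passes through the potential game. We play the absolute game directly. The modified Schmidt games of \cite[Theorem 1.3]{Wu} are not considered here.

Section 2 recalls the games. Section 3 contains the whole proof of Theorem \ref{main1}, and Section 4 proves Theorem \ref{main2}.

\section{Schmidt games}
We write $B(x,\rho)$ for the closed ball in $M$ with center $x$ and radius $\rho$.

\subsection{Schmidt games}
Let $0<\alpha,\beta<1$. In the $(\alpha,\beta)$-game, Bob and Alice alternately pick balls
\[
B_1\supset A_1\supset B_2\supset A_2\supset\cdots .
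\]
Bob's first ball is arbitrary. If $B_i=B(x_i,\rho_i)$, then Alice's ball $A_i$ must have radius $\alpha\rho_i$, and $\rho_{i+1}=\alpha\beta\rho_i$. A set $S\subset M$ is \emph{$\alpha$-winning} if, for every $\beta$, Alice can force the common point of these balls to lie in $S$. It is \emph{winning} if this holds for some $\alpha$. Since $B_1$ is arbitrary, winning sets are dense. The next fact is needed only for Corollary \ref{countable}.

\begin{proposition}[{\cite[Theorem 2]{S}}]\label{intersection}
For fixed $\alpha$, the class of $\alpha$-winning sets is closed under countable intersections.
\end{proposition}

\subsection{Absolute games}
Let $0<\beta<1/3$. In McMullen's absolute game \cite{Mc}, Alice answers $B_i=B(x_i,\rho_i)$ by deleting a ball of radius at most $\beta\rho_i$. Bob then picks $B_{i+1}$ in what remains of $B_i$, with $\beta\rho_i\leq\rho_{i+1}\leq\rho_i$. A set is \emph{absolute winning} if, for every $\beta$, Alice can force $\bigcap_iB_i$ to meet it.

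\section{Proof of Theorem \ref{main1}}
Let $f$ be as in Theorem \ref{main1}, and put
\[
\lambda_k(x):=\|D_xf^k\|,\qquad k\geq0,
\]
the norm being taken on the whole tangent space. Hyperbolicity and conformality enter only through the following lemma.

\begin{lemma}\label{norms}
There are $C\geq1$ and $\sigma>1$ such that for all $x\in M$ and $j,k\geq0$,
\begin{equation}\label{e:norms}
\lambda_j(x)\,\lambda_k(f^j(x))\leq C\lambda_{j+k}(x)
\qquad\text{and}\qquad
\sigma^k\lambda_j(x)\leq C\lambda_{j+k}(x).
\end{equation}
\end{lemma}

\begin{proof}
Let $\mu_k(x)=\|D_xf^k|_{E^u_x}\|$. As $f$ is Anosov, $\mu_k\geq c\sigma^k$ for some $c>0$ and $\sigma>1$, while $Df^k|_{E^s}$ is uniformly bounded. The projections onto $E^s$ and $E^u$ are bounded too, so $\mu_k\leq\lambda_k\leq C_1\mu_k$ for a constant $C_1$. By conformality,
\[
\lambda_{j+k}(x)\geq\mu_{j+k}(x)=\mu_j(x)\,\mu_k(f^j(x)),
\]
and both inequalities follow.
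\end{proof}

Next we show that an iterate is almost linear on any ball which its derivative keeps small. Recall that $B(x,\rho)=\exp_x\{v\in T_xM:|v|\leq\rho\}$.

\begin{lemma}[Linearization]\label{linear}
For every $0<\epsilon<1$ there is $\delta>0$ with the following property. If $\rho\lambda_k(x)\leq\delta$, then for all $0\leq n\leq k$ and all $v,w\in T_xM$ of length at most $\rho$,
\begin{equation}\label{e:linear}
\Big|\,d\big(f^n(\exp_xv),f^n(\exp_xw)\big)-|D_xf^n(v-w)|\,\Big|\leq\epsilon\rho\lambda_n(x).
\end{equation}
\end{lemma}

\begin{proof}
By Taylor's formula and compactness, there are $r,L>0$ such that
\[
f(\exp_p\xi)=\exp_{f(p)}\big(D_pf\,\xi+R_p(\xi)\big),\qquad |R_p(\xi)|\leq L|\xi|^{1+\theta},
\]
for all $p\in M$ and all $\xi\in T_pM$ with $|\xi|\leq r$. Take $\delta\leq r/(2C)$. Put $p_j=f^j(x)$ and $t_j=\rho\lambda_j(x)$. By \eqref{e:norms},
\[
t_j\leq C\sigma^{j-k}\delta\quad(j\leq k),\qquad
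\lambda_{n-j-1}(p_{j+1})\leq\frac{Ct_n}{t_{j+1}}\leq\frac{C^2t_n}{t_j}\quad(j<n).
\]
Let $v_0=v$ and $v_{j+1}=D_{p_j}f\,v_j+R_{p_j}(v_j)$, so that $f^j(\exp_xv)=\exp_{p_j}v_j$. We claim that, for small $\delta$ and all $n\leq k$, the vector $v_n$ is defined and
\begin{equation}\label{e:error}
|v_n-D_xf^nv|\leq\epsilon t_n/6 .
\end{equation}
This is trivial for $n=0$. If it holds for all $j<n$, then $|v_j|\leq2t_j\leq r$ for these $j$. Hence $v_n$ is defined, and
\begin{align*}
|v_n-D_xf^nv|
&=\Big|\sum_{j<n}D_{p_{j+1}}f^{n-j-1}\,R_{p_j}(v_j)\Big|\\
&\leq\sum_{j<n}\frac{C^2t_n}{t_j}\,L(2t_j)^{1+\theta}
\leq\frac{4C^2L(C\delta)^\theta}{\sigma^\theta-1}\,t_n .
\end{align*}
The coefficient of $t_n$ is at most $\epsilon/6$ once $\delta$ is small, independently of $x,k,n$. This proves the claim.

Define $w_n$ from $w$ in the same way. Both $v_n$ and $w_n$ have length at most $2t_n\leq2C\delta$. Exponential maps are uniformly close to isometries on small balls, so for small $\delta$ the distance $d(\exp_{p_n}v_n,\exp_{p_n}w_n)$ differs from $|v_n-w_n|$ by at most $\epsilon|v_n-w_n|/6\leq4\epsilon t_n/6$. Adding the errors \eqref{e:error} for $v$ and for $w$ gives \eqref{e:linear}.
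\end{proof}

The largest value of $|D_xf^k(v-w)|$ in \eqref{e:linear} is $2\rho\lambda_k(x)$. Therefore
\begin{equation}\label{e:diam}
\rho\lambda_k(x)\leq\diam f^k(B(x,\rho))\leq3\rho\lambda_k(x)
\qquad\text{whenever }\rho\lambda_k(x)\leq\delta .
\end{equation}

\begin{lemma}[Bounded distortion]\label{distortion}
Let $\delta$ be as in Lemma \ref{linear}. If $\rho\lambda_k(x)\leq\delta$ and $z\in B(x,\rho)$, then $\lambda_k(z)\geq\lambda_k(x)/6$.
\end{lemma}

\begin{proof}
We may assume $\lambda_k(z)\leq\lambda_k(x)/2$. Then \eqref{e:diam} applies to $B(z,2\rho)$ as well as to its subset $B(x,\rho)$, and gives $\rho\lambda_k(x)\leq6\rho\lambda_k(z)$.
\end{proof}

The last lemma supplies Alice's move.

\begin{lemma}\label{move}
Let $0<\alpha<1/2$ and $\epsilon=(1-2\alpha)/6$, and let $F\subset M$ be finite. Take $\delta$ as in Lemma \ref{linear}, and so small that distinct points of $F$ are more than $5\delta$ apart. If $s:=\rho\lambda_k(x)\leq\delta$, then $B(x,\rho)$ contains a ball $A$ of radius $\alpha\rho$ with $d(f^k(A),F)\geq\epsilon s$.
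\end{lemma}

\begin{proof}
Pick a unit vector $u\in T_xM$ with $|D_xf^ku|=\lambda_k(x)$, and let
\[
A_\pm=B\big(\exp_x(\pm\rho u/2),\,\alpha\rho\big)\subset B(x,\rho).
\]
Suppose that neither ball works. Then there are $a_\pm\in A_\pm$ and $q_\pm\in F$ with $d(f^k(a_\pm),q_\pm)<\epsilon s$. By \eqref{e:diam} we have $d(q_+,q_-)<5s\leq5\delta$. Thus $q_+=q_-$, and
\begin{equation}\label{e:close}
d(f^k(a_+),f^k(a_-))<2\epsilon s .
\end{equation}
Now write $a_\pm=\exp_xv_\pm$ with $|v_\pm|\leq\rho$. By \eqref{e:linear} with $n=0$, we have $|v_\pm\mp\rho u/2|\leq(\alpha+\epsilon)\rho$. So \eqref{e:linear} with $n=k$ gives
\[
d(f^k(a_+),f^k(a_-))\geq s-2(\alpha+\epsilon)s-\epsilon s=3\epsilon s,
\]
contradicting \eqref{e:close}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Fix $0<\alpha<1/2$ and $0<\beta<1$, and let $\Lambda=\max_x\|D_xf\|>1$. Choose $N$ with $\alpha\beta\sigma^N\geq6C$, and put
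\[
F=\bigcup_{0\leq j<N}f^{-j}(\{y\}).
\]
Let $\epsilon$ and $\delta$ be as in Lemma \ref{move} for this finite set. Alice plays arbitrarily until Bob's radius is at most $\delta/\Lambda$. We renumber the turns so that $\rho_1\leq\delta/\Lambda$.

When Bob plays $B_i=B(x_i,\rho_i)$, let $k_i$ be the least $k\geq0$ with $\rho_i\lambda_k(x_i)\geq\rho_1$; it exists by \eqref{e:norms}. Since $\lambda_0=1$, $\rho_i\leq\rho_1$ and $\lambda_{k+1}\leq\Lambda\lambda_k$, we have
\[
\rho_1\leq\rho_i\lambda_{k_i}(x_i)\leq\Lambda\rho_1\leq\delta .
\]
By Lemma \ref{move}, Alice can choose $A_i$ so that $f^{k_i}(A_i)$ lies in the compact set
\[
Q=\{p\in M:\ d(p,F)\geq\epsilon\rho_1\}.
\]
This is her strategy.

Clearly $k_1=0$, and $k_i\to\infty$ because $\rho_i\Lambda^{k_i}\geq\rho_1$. Moreover $k_{i+1}\leq k_i+N$. Indeed, $x_{i+1}\in B_i$, so \eqref{e:norms} and Lemma \ref{distortion} give
\[
\rho_{i+1}\lambda_{k_i+N}(x_{i+1})
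\geq\alpha\beta\rho_i\cdot\frac{\sigma^N}{C}\,\lambda_{k_i}(x_{i+1})
\geq\frac{\alpha\beta\sigma^N}{6C}\,\rho_i\lambda_{k_i}(x_i)\geq\rho_1 .
\]
Hence every integer $n\geq0$ has the form $k_i+j$ with $0\leq j<N$.

The outcome $z$ of the game satisfies $f^{k_i}(z)\in Q$ for all $i$. Its whole forward orbit therefore lies in the compact set $\bigcup_{0\leq j<N}f^j(Q)$. This set does not contain $y$, since $Q\cap F=\emptyset$. Thus $z\in E(f,y)$.
\end{proof}

Since $\alpha$ does not depend on $f$ or $y$, Proposition \ref{intersection} yields the following.

\begin{corollary}\label{countable}
Let $f_1,f_2,\dots$ be diffeomorphisms of $M$ as in Theorem \ref{main1}, and let $Y\subset M$ be countable. Then $\bigcap_{i}\bigcap_{y\in Y}E(f_i,y)$ is $\alpha$-winning for every $0<\alpha<1/2$.
\end{corollary}

\begin{remark}\label{general}
After Lemma \ref{norms}, we used only that $f$ is a $C^{1+\theta}$ map with finite fibers satisfying \eqref{e:norms}. Up to the value of $C$, this condition is independent of the Riemannian metric. It also holds for a partially hyperbolic diffeomorphism which is conformal on $E^u$, because there the norm of $Df^k$ on $E^s\oplus E^c$ is again bounded by a constant times $\mu_k$. So Theorem \ref{main1} holds for these maps too, with the game played on $M$ rather than on an unstable leaf as in \cite{Wu1}.
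\end{remark}

\section{Proof of Theorem \ref{main2}}
Let $f$ be as in Theorem \ref{main2}. It has finite fibers, and $|D_xf^kv|=\lambda_k(x)|v|$ for all $v\in T_xM$. So $\lambda_k$ is multiplicative along orbits and grows exponentially, which gives \eqref{e:norms}. By Remark \ref{general}, all of Section 3 applies to $f$. In particular $E(f,y)$ is dense.

\begin{proof}[Proof of Theorem \ref{main2}]
Fix $0<\beta<1/3$. If Bob's radii do not tend to $0$, then $\bigcap_iB_i$ contains a ball and so meets $E(f,y)$. We may therefore assume that $\rho_i\to0$. Choose $N$ with $\beta\sigma^N\geq6C$, define $F$ as before, and put $\epsilon=\beta/5$. Take $\delta$ as in Lemma \ref{linear}, with distinct points of $F$ more than $5\delta$ apart. Alice waits until Bob's radius is at most $\delta/\Lambda$, and we define $\rho_1$, $k_i$ and $Q$ as in the proof of Theorem \ref{main1}.

Let $s=\rho_i\lambda_{k_i}(x_i)\in[\rho_1,\delta]$ and $Z_i=B_i\setminus f^{-k_i}(Q)$. Consider two points $\exp_{x_i}v$ and $\exp_{x_i}w$ of $Z_i$, with $|v|,|w|\leq\rho_i$. As in \eqref{e:close}, their images under $f^{k_i}$ are less than $2\epsilon s$ apart. By conformality and \eqref{e:linear} with $n=k_i$, we get $|v-w|<3\epsilon\rho_i$. Then \eqref{e:linear} with $n=0$ shows that $\diam Z_i\leq4\epsilon\rho_i<\beta\rho_i$.

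Alice can thus delete a ball containing $Z_i$, which forces $f^{k_i}(B_{i+1})\subset Q$. The last two paragraphs of the proof of Theorem \ref{main1} now apply, with $\rho_{i+1}\geq\beta\rho_i$ in place of $\rho_{i+1}=\alpha\beta\rho_i$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFK}
R.~Broderick, L.~Fishman and D.~Kleinbock, \emph{Schmidt's game, fractals, and orbits of toral endomorphisms}, Ergodic Theory Dynam. Systems 31 (2011), 1095--1107.

\bibitem{D}
S.~G.~Dani, \emph{On orbits of endomorphisms of tori and the Schmidt game}, Ergodic Theory Dynam. Systems 8 (1988), 523--529.

\bibitem{HLY}
Hu, Li and Yu, \emph{Schmidt's game and nondense orbits of a class of interval maps}, Dynamical Systems (2025).

\bibitem{HLWY}
J.~Huang, B.~Li, B.~Wang and N.~Yuan, \emph{A winning approach to the intersections of twisted non-recurrent sets with fractals}, arXiv:2512.07686.

\bibitem{J}
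H.~Ji, \emph{Absolute winning properties of exceptional sets for rational maps}, arXiv:2610.27796.

\bibitem{KW}
D.~Kleinbock and B.~Weiss, \emph{Modified Schmidt games and a conjecture of Margulis}, J. Mod. Dyn. 7 (2013), 429--460.

\bibitem{Mc}
C.~McMullen, \emph{Winning sets, quasiconformal maps and Diophantine approximation}, Geom. Funct. Anal. 20 (2010), 726--740.

\bibitem{S}
W.~M.~Schmidt, \emph{On badly approximable numbers and certain games}, Trans. Amer. Math. Soc. 123 (1966), 178--199.

\bibitem{T1}
J.~Tseng, \emph{Schmidt games and Markov partitions}, Nonlinearity 22 (2009), 525--543.

\bibitem{T2}
\bysame, \emph{Nondense orbits for Anosov diffeomorphisms of the $2$-torus}, Real Anal. Exchange 41 (2016), 307--314.

\bibitem{U}
M.~Urba\'nski, \emph{The Hausdorff dimension of the set of points with nondense orbit under a hyperbolic dynamical system}, Nonlinearity 4 (1991), 385--397.

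\bibitem{Wu1}
W.~Wu, \emph{Schmidt games and non-dense forward orbits of certain partially hyperbolic systems}, arXiv:1311.5309.

\bibitem{Wu}
\bysame, \emph{On non-dense orbits of certain non-algebraic dynamical systems}, arXiv:1507.08149.

\end{thebibliography}
\end{document}
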